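# A short proof of the weighted Ambrosio–Tortorelli theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fonseca and Liu proved that the Ambrosio–Tortorelli functionals with a discontinuous weight $\omega\in SBV\cap L^\infty$ Γ-converge to a Mumford–Shah functional whose surface term is weighted by the approximate lower limit $\omega^-$. We give a short proof, valid for every $BV$ weight bounded above and away from zero. The main step is to compose an unweighted recovery sequence with a family of maps close to the identity and to average over the family. Averaging replaces $\omega$ by a continuous weight, for which the passage to the limit is immediate.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be a bounded open set with Lipschitz boundary. For a measurable function $w$ put
$$w^-(x)=\sup\{s:\ \{w<s\}\text{ has density }0\text{ at }x\},\qquad w^+=-(-w)^-,\qquad S_w=\{w^-<w^+\}.$$
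The function $w^-$ is Borel and equals $w$ a.e. We write $u\in GSBV$ if all truncations $T_mu=\max(-m,\min(u,m))$ are in $SBV$. For such $u$ we define the measure
$$\mu_u=|\nabla u|^2\,\mathcal L^N+\mathcal H^{N-1}\llcorner S_u .$$
A pair $(u,v)$ is *admissible* if $u,v\in W^{1,2}$ and $0\le v\le1$. Its energy density is
$$e_\varepsilon(u,v)=v^2|\nabla u|^2+\varepsilon|\nabla v|^2+\frac{(1-v)^2}{4\varepsilon}.$$
On $L^1(\Omega)\times L^1(\Omega)$ define
$$\mathcal E_{\omega,\varepsilon}(u,v)=\int_\Omega \omega\,e_\varepsilon(u,v)\,dx\qquad\text{if $(u,v)$ is admissible},$$
$$\mathcal E_\omega(u,v)=\int_\Omega\omega|\nabla u|^2dx+\int_{S_u}\omega^-d\mathcal H^{N-1}=\int_\Omega\omega^-d\mu_u\qquad\text{if $u\in GSBV(\Omega)$, $v=1$ a.e.}$$
Both functionals are $+\infty$ otherwise.

**Theorem.** *Let $\omega\in BV(\Omega)$ satisfy $0<l\le\omega\le M<\infty$. Then $\mathcal E_{\omega,\varepsilon}$ Γ-converges to $\mathcal E_\omega$ in $L^1\times L^1$ as $\varepsilon\to0^+$. That is, for every sequence $\varepsilon_k\to0^+$ and every $(u,v)\in L^1\times L^1$:*

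1. *every sequence $(u_k,v_k)\to(u,v)$ satisfies $\liminf_k\mathcal E_{\omega,\varepsilon_k}(u_k,v_k)\ge\mathcal E_\omega(u,v)$;*
2. *some sequence $(u_k,v_k)\to(u,v)$ satisfies $\limsup_k\mathcal E_{\omega,\varepsilon_k}(u_k,v_k)\le\mathcal E_\omega(u,v)$.*

### Previous results

The case $\omega\equiv1$ is the classical theorem of Ambrosio and Tortorelli [2, 3].

Fonseca and Liu [9, Theorem 1.1] proved the Theorem for $\omega\in SBV\cap L^\infty$. Their standing assumptions [9, §2] are that $\partial\Omega$ is Lipschitz, that $\omega\ge l>0$, and that
$$\mathcal H^{N-1}(S_\omega)<\infty,\qquad \mathcal H^{N-1}(\overline{S_\omega}\setminus S_\omega)=0. \tag{1}$$
They use the weighted spaces $L^1_\omega$, $W^{1,2}_\omega$ and $GSBV_\omega$. Since $l\le\omega\le M$, these are the unweighted spaces, and $L^1_\omega$ has the topology of $L^1$. So the Theorem contains theirs.

A higher-order variant is treated in [10]. The approximate lower limit had appeared earlier in the relaxation of functionals with $BV$ coefficients, in work of Amar, De Cicco and Fusco [4]. I know of no simpler proof of the Fonseca–Liu theorem than the original one.

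That proof treats four cases in turn: continuous and $SBV$ weights, first in dimension one and then in dimension $N$. Its lower bound uses a decomposition of $S_u$ into pieces met only once by a family of parallel lines (Lemmas 4.4–4.6). Its upper bound covers $S_u$ by cubes, selects a good hyperplane in each cube, moves the jump onto it by reflection, and estimates the phase field and the resulting errors (statements 4.7–4.9, 4.12 and 4.15–4.17).

### What is new

- **The upper bound** follows from one explicit family of deformations and Fubini's theorem. There is no covering of the jump set, no selection of hyperplanes, no reflection and no gluing. Moving the jump to the cheaper side of $S_\omega$ is the idea of [9]. Averaging over a family of maps to find a good one is a classical device, used for instance in the Federer–Fleming deformation theorem [8]. The new step is to apply it to a whole recovery sequence, so that the weight becomes continuous.
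- **The lower bound** uses the standard slicing method [2, 6], as does [9]. It is shortened by observing that $\omega^-$ is lower semicontinuous on almost every line. Neither a weighted one-dimensional analysis nor a decomposition of $S_u$ is needed.
- **The result is more general.** Both conditions in (1) are dropped, and $D\omega$ may have a Cantor part.

## 2. Classical tools

We use three textbook results. None of them concerns weighted energies, and no result of [9] is used.

**(A) The unweighted theorem** ([2, 3, 6]; it is quoted with this normalization in [5, Theorem 2.3]). *The Theorem holds for $\omega\equiv1$, in every dimension and on every bounded open set with Lipschitz boundary.*

**(B) One-sided Lebesgue points** [1, Proposition 3.69, Theorem 3.78]. *For $w\in BV(\Omega)$ there is a Borel field of unit vectors $\nu_w$ such that, for $\mathcal H^{N-1}$-a.e. $x\in\Omega$,*
$$\lim_{r\to0}\ r^{-N}\int_{\{y\in B(x,r):\ (y-x)\cdot\nu_w(x)<0\}}|w(y)-w^-(x)|\,dy=0 .$$
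At jump points, $\nu_w$ is the normal to $S_w$ pointing towards the larger trace. Elsewhere we take any fixed unit vector.

**(C) Slicing** [1, §3.11, especially Theorems 3.103, 3.107 and 3.108]. Fix a unit vector $\xi$. For $y\in\xi^\perp$ write $\Omega_y=\{s:y+s\xi\in\Omega\}$ and $w_y(s)=w(y+s\xi)$.

*Let $w\in BV(\Omega)$. For a.e. $y$ we have $w_y\in BV(\Omega_y)$, $(w_y)'=(\nabla w\cdot\xi)_y$ a.e., and $(w_y)^\pm=(w^\pm)_y$ at every point of $\Omega_y$. If $w$ is in $SBV$ or in $W^{1,2}$, then so is $w_y$ for a.e. $y$. Moreover, for Borel $g\ge0$,*
$$\int_{\xi^\perp}\sum_{s\in S_{w_y}}g_y(s)\,dy=\int_{S_w}g\,|\nu_w\cdot\xi|\,d\mathcal H^{N-1}.$$

The proof in [9] draws on the same sources. It uses (B), slicing, and both halves of the unweighted theory: the finiteness of the limit energy, and the upper bound in [2, Propositions 5.1 and 5.3].

Our only lemma is the standard localization of (A). We will use it in dimension $1$ for the lower bound and in dimension $N$ for the upper bound. From now on $\varepsilon_k\to0^+$ is fixed, and $e_k$ stands for $e_{\varepsilon_k}(u_k,v_k)$.

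**Lemma.** *Let $U\subset\mathbb R^n$ be any bounded open set, and let $u\in GSBV(U)$ with $\mu_u(U)<\infty$. Let $(u_k,v_k)$ be admissible on $U$ and converge to $(u,1)$ in $L^1\times L^1$. Then every lower semicontinuous $a:U\to[0,\infty)$ satisfies*
$$\int_U a\,d\mu_u\le\liminf_k\int_U a\,e_k\,dx .$$

*Proof.* Only countably many hyperplanes $\{x_i=c\}$ have positive $\mu_u$-measure. Translate the dyadic grid so that it contains none of them. Every open $A\subset U$ is then, up to a $\mu_u$-null set, a countable disjoint union of open cubes $Q_j\subset A$. Applying (A) on each cube gives
$$\mu_u(A)=\sum_j\mu_u(Q_j)\le\sum_j\liminf_k\int_{Q_j}e_k\,dx\le\liminf_k\int_Ae_k\,dx .$$
Take $A=\{a>s\}$, integrate over $s>0$, and use Fatou's lemma. ∎

## 3. Proof of the lower bound

Let $(u_k,v_k)\to(u,v)$. We may assume that $\Lambda=\liminf_k\mathcal E_{\omega,\varepsilon_k}(u_k,v_k)$ is finite. Since $\omega\ge l$, (A) gives $v=1$, $u\in GSBV(\Omega)$ and $\mu_u(\Omega)<\infty$.

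Replacing $u_k$ by $T_mu_k$ does not increase the energy. Also $|\nabla T_mu|\uparrow|\nabla u|$ and $S_{T_mu}\uparrow S_u$ as $m\to\infty$. By monotone convergence, it therefore suffices to treat $u\in SBV(\Omega)$.

Pass to a subsequence of admissible pairs whose energies tend to $\Lambda$, such that
$$\sum_k\big(\|u_k-u\|_1+\|v_k-1\|_1\big)<\infty, \tag{2}$$
and such that the measures $\omega e_k\mathcal L^N$ converge weakly\* in $\Omega$ to a measure $\lambda$. Then $\lambda(\Omega)\le\Lambda$.

Let $\theta=\nu_u$ on $S_u$ and $\theta=\nabla u/|\nabla u|$ off $S_u$. This defines a unit vector $\mu_u$-a.e. Fix a unit vector $\xi$. By (C), for every Borel $g\ge0$,
$$\int_{\xi^\perp}\int_{\Omega_y} g_y\,d\mu_{u_y}\,dy=\int_\Omega g\,(\nabla u\cdot\xi)^2dx+\int_{S_u}g\,|\nu_u\cdot\xi|\,d\mathcal H^{N-1}\ \ge\ \int_\Omega g\,(\theta\cdot\xi)^2d\mu_u . \tag{3}$$

For a.e. $y\in\xi^\perp$ the following three statements hold.

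- The pairs $((u_k)_y,(v_k)_y)$ are admissible on $\Omega_y$ and have energy density at most $(e_k)_y$, by (C). They converge to $(u_y,1)$ in $L^1\times L^1$, by (2) and Fubini's theorem.
- We have $u_y\in SBV(\Omega_y)$ by (C), and $\mu_{u_y}(\Omega_y)<\infty$ by the equality in (3) with $g=1$.
- The function $(\omega^-)_y$ is lower semicontinuous. Indeed, by (C) it equals $(\omega_y)^-$. This is the smaller of the two one-sided limits of a $BV$ function of one variable, and is therefore lower semicontinuous.

Let $0\le\varphi\in C_c(\Omega)$ and $g=\varphi\,\omega^-$. We apply (3), then the Lemma on $\Omega_y$ with $a=g_y$, then Fatou's lemma:
$$\int_\Omega\varphi\,\omega^-(\theta\cdot\xi)^2d\mu_u\le\int_{\xi^\perp}\liminf_k\int_{\Omega_y}(g\,e_k)_y\,ds\,dy\le\liminf_k\int_\Omega\varphi\,\omega\,e_k\,dx=\int_\Omega\varphi\,d\lambda .$$
Thus $\lambda\ge\omega^-(\theta\cdot\xi)^2\mu_u$ as measures.

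Let $f$ be the density of the absolutely continuous part of $\lambda$ with respect to $\mu_u$. We have shown that $f\ge\omega^-(\theta\cdot\xi)^2$ holds $\mu_u$-a.e. Taking the supremum over a countable dense set of unit vectors $\xi$ gives $f\ge\omega^-$ $\mu_u$-a.e. Hence
$$\Lambda\ge\lambda(\Omega)\ge\int_\Omega\omega^-d\mu_u=\mathcal E_\omega(u,1).\qquad∎$$

## 4. Proof of the upper bound

We may assume $\mathcal E_\omega(u,v)<\infty$. Then $v=1$, and $\mu:=\mu_u$ is finite because $\omega^-\ge l$.

By (A) there are admissible pairs $(u_k,v_k)\to(u,1)$ with $\int_\Omega e_k\,dx\to\mu(\Omega)$. The Lemma applied to $M-a$ then gives
$$\limsup_k\int_\Omega a\,e_k\,dx\le\int_\Omega a\,d\mu\qquad\text{for every continuous }a:\Omega\to[0,M]. \tag{4}$$

Fix $\delta>0$. Since smooth functions are dense in $L^1(\mu)$, there is $X\in C_c^\infty(\mathbb R^N;\mathbb R^N)$ with
$$NM\int_\Omega|X-\nu_\omega|\,d\mu<\delta . \tag{5}$$

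**Step 1: the deformations.** Let $d(x)=\operatorname{dist}(x,\mathbb R^N\setminus\Omega)$, and let $B$ be the open unit ball. For $t>0$ and $z\in B$ define
$$\Phi_{t,z}(x)=x+t\,d(x)\,\big(z-X(x)\big).$$
The maps $x\mapsto d(x)(z-X(x))$, $z\in B$, are uniformly bounded and have a common Lipschitz constant $L$. Let $tL\le\frac12$. Then
$$(1-tL)|x-x'|\le|\Phi_{t,z}(x)-\Phi_{t,z}(x')|\le(1+tL)|x-x'|,$$
and $\Phi_{t,z}$ maps onto $\mathbb R^N$ by the contraction principle. It fixes every point outside $\Omega$, so it restricts to a bi-Lipschitz map of $\Omega$ onto itself.

Write $w^{t,z}=w\circ\Phi_{t,z}^{-1}$. The pair $(u_k^{t,z},v_k^{t,z})$ is admissible. The chain rule and a change of variables give
$$\mathcal E_{\omega,\varepsilon_k}(u_k^{t,z},v_k^{t,z})\le c_t\int_\Omega\omega(\Phi_{t,z}(x))\,e_k(x)\,dx,\qquad c_t=\frac{(1+tL)^N}{(1-tL)^2}. \tag{6}$$
Likewise $\|w^{t,z}\|_1\le2^N\|w\|_1$ for all $w\in L^1(\Omega)$. It follows that
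$$\rho(t):=\sup_{z\in B}\|u^{t,z}-u\|_1\to0\qquad\text{as }t\to0. \tag{7}$$
Indeed, (7) holds for functions in $C_c(\Omega)$ by uniform continuity, and such functions are dense in $L^1(\Omega)$.

**Step 2: the averaged weight.** For $x\in\Omega$, put $r=t\,d(x)>0$ and
$$\omega_t(x):=\frac1{|B|}\int_B\omega(\Phi_{t,z}(x))\,dz=\text{the mean of $\omega$ over the ball }B(x-rX(x),r)\subset\Omega .$$
The centre and the radius of this ball depend continuously on $x$. Therefore $\omega_t:\Omega\to[0,M]$ is continuous.

We claim that, for $\mathcal H^{N-1}$-a.e. $x\in\Omega$,
$$\limsup_{t\to0}\omega_t(x)\le\omega^-(x)+NM\,|X(x)-\nu_\omega(x)| . \tag{8}$$
The ball $B(x-r\nu_\omega(x),r)$ lies in the half-ball $\{y\in B(x,2r):(y-x)\cdot\nu_\omega(x)<0\}$. By (B), the mean of $\omega$ over this ball tends to $\omega^-(x)$ as $r\to0$.

If two balls of radius $r$ have centres at distance $hr$, then at most a fraction $Nh$ of either lies outside the other. This is trivial for $h\ge1$. For $h<1$, their intersection contains a ball of radius $(1-h)r$, and $1-(1-h)^N\le Nh$. So the means of $\omega$ over the two balls differ by at most $NMh$. Taking $h=|X(x)-\nu_\omega(x)|$ proves (8).

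The finite measure $\mu$ vanishes on $\mathcal H^{N-1}$-null sets, and $c_t\to1$. Fatou's lemma applied to $M-\omega_t$, together with (8) and (5), yields
$$\limsup_{t\to0}\ c_t\int_\Omega\omega_t\,d\mu<\mathcal E_\omega(u,1)+\delta .$$
By this and (7), we can fix $t>0$ such that
$$c_t\int_\Omega\omega_t\,d\mu<\mathcal E_\omega(u,1)+\delta\qquad\text{and}\qquad\rho(t)<\delta . \tag{9}$$

**Step 3: choice of the deformation.** By Fubini's theorem, the mean over $z\in B$ of the right-hand side of (6) is $c_t\int_\Omega\omega_t\,e_k\,dx$. For each $k$, choose $z_k\in B$ at which that right-hand side does not exceed its mean. Set
$$(\tilde u_k,\tilde v_k)=(u_k^{t,z_k},v_k^{t,z_k}).$$
Since $\omega_t$ is continuous, (4) and (9) give
$$\limsup_k\mathcal E_{\omega,\varepsilon_k}(\tilde u_k,\tilde v_k)\le c_t\limsup_k\int_\Omega\omega_t\,e_k\,dx\le c_t\int_\Omega\omega_t\,d\mu<\mathcal E_\omega(u,1)+\delta .$$
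Moreover,
$$\|\tilde u_k-u\|_1+\|\tilde v_k-1\|_1\le2^N\big(\|u_k-u\|_1+\|v_k-1\|_1\big)+\rho(t).$$
Hence there is $K(\delta)$ such that, for all $k\ge K(\delta)$, the pair $(\tilde u_k,\tilde v_k)$ is within distance $\delta$ of $(u,1)$ and has energy less than $\mathcal E_\omega(u,1)+\delta$.

Finally, choose integers $k_1<k_2<\cdots$ with $k_j\ge K(1/j)$. For $k_j\le k<k_{j+1}$, use the $k$-th pair constructed with $\delta=1/j$. The resulting sequence satisfies assertion 2. This completes the proof of the Theorem. ∎

## 5. A remark on the boundary

The Lipschitz assumption on $\partial\Omega$ enters our proof only through (A). In [9] it is a standing assumption that is not repeated in the statement of Theorem 1.1. The following example, which is not needed for the proof, shows that it cannot simply be omitted, even for $\omega\equiv1$.

For $k\ge1$, cut $(0,1)$ into $16^k$ equal intervals $I$. Let $G_k$ be the union of the concentric open intervals of length $4^{-k}|I|$, and let $G=\bigcup_kG_k$, so that $|G|\le\frac13$. Put
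$$Q=(0,1)\times(-1,1),\qquad \Omega=\{x\in Q:\ x_2\ne0\text{ or }x_1\in G\}.$$
For $w\in W^{1,2}(\Omega)$, the function $f(x)=w(x_1,x_2)-w(x_1,-x_2)$ on $(0,1)^2$ has zero trace on $G\times\{0\}$. The trace Poincaré inequality on the square $R=I\times(0,|I|)$ gives a constant $c$ with
$$4^{-k}|I|\,c^2\le\int_I|f(x_1,0)-c|^2dx_1\le C|I|\int_R|\nabla f|^2dx .$$
Summing over $I$, we get $\int_0^1f(x_1,0)^2dx_1\le C'4^{-k}\|\nabla f\|_2^2$ for every $k$. So the trace of $f$ vanishes on the whole segment, and $W^{1,2}(\Omega)=W^{1,2}(Q)$.

The approximating functionals on $\Omega$ and on $Q$ therefore coincide. By (A) on $Q$, their Γ-limit at $u=\mathbf 1_{\{x_2>0\}}$, $v=1$ equals $1$. But $\mu_u(\Omega)=|G|\le\frac13$.
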